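\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}[1]{\mathfrak{L}_{\infty,#1}}
\newcommand{\sleq}{\leqslant_{\ast}}
\newcommand{\bigast}{\mathop{\mbox{\Large$\ast$}}}
\newcommand{\CP}{\mathrm{CP}(\mathbf{K},\ast)}
\newcommand{\ADS}{\mathrm{ADS}^{-}}
\newcommand{\NPT}{\mathrm{NPT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rest}{{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}

\begin{document}

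\begin{abstract}
Hyttinen, Paolini and Quadrellaro proved that an uncountably categorical canonical amalgamation class with the Construction Principle $\CP$ is not axiomatisable in $\LL{\omega_1}$ and, under $V=L$, not in $\LL{\infty}$. We determine the exact hypothesis which this theorem needs: it holds for $\LL{\kappa}$ if and only if some regular $\lambda\geq\kappa$ carries an almost essentially disjoint ladder system on a stationary set. In particular, it fails for $\LL{\omega_2}$ if and only if the Fodor-type Reflection Principle holds. For their four families of examples we raise the ZFC bound from $\omega_1$ to every cardinal below the first fixed point of the aleph function, which is optimal for the list. For free generalised $n$-gons with $n$ even we eliminate $V=L$ altogether.
\end{abstract}

\title{The Exact Reach of the Construction Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
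\maketitle

\section{Introduction}

A free structure is one which has a basis. This is a second-order condition, and it is an old problem to decide when it can be expressed in an infinitary logic. For varieties of algebras, Eklof and Mekler \cite{EM} traced the main obstruction to a configuration of countable free algebras, the Construction Principle. Hyttinen, Paolini and Quadrellaro \cite{HPQ} then formulated a principle $\CP$ for abstract classes with a notion of free product, and proved the following.

\begin{fact}[Hyttinen--Paolini--Quadrellaro]\label{HPQ}
Let $(\K,\sleq)$ be a canonical amalgamation class with L\"owenheim--Skolem number $\aleph_0$ which has universal models, is categorical in all infinite successor cardinals and satisfies $\CP$. Then some $\LL{\omega_1}$-free structure of size $\aleph_1$ is not in $\K$. If $V=L$, then for every infinite $\kappa$ some $\LL{\kappa^+}$-free structure of size $\kappa^+$ is not in $\K$.
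\end{fact}

The hypothesis $V=L$ cannot simply be dropped, because a strongly compact cardinal makes the free abelian groups axiomatisable. So one should ask what must replace it, and whether $\omega_1$ is the best bound in ZFC. We answer both questions. The answer is the principle $\ADS(\lambda)$ of Fuchino, Sakai, Soukup and Usuba \cite{FSSU}. It says that some stationary subset of $\lambda$ carries a ladder system whose proper initial segments can be made disjoint by removing finitely many points from each ladder. A single finitely based variety, that of J\'onsson--Tarski algebras, shows that nothing weaker suffices.

\begin{mainone}
For every regular uncountable $\lambda$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\ADS(\lambda)$;
\item for every $\lambda$-categorical canonical amalgamation class $(\K,\sleq)$ with $\mathrm{LS}(\K,\sleq)<\lambda$ and $\CP$, there is an $\LL{\lambda}$-free structure of size $\lambda$ not in $\K$;
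\item there is an $\LL{\lambda}$-free J\'onsson--Tarski algebra of size $\lambda$ which is not free.
\end{enumerate}
Moreover, for every uncountable $\kappa$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\ADS(\lambda)$ holds for some regular $\lambda\geq\kappa$;
\item no uncountably categorical canonical amalgamation class with L\"owenheim--Skolem number $\aleph_0$ and $\CP$ is axiomatisable in $\LL{\kappa}$;
\item the free J\'onsson--Tarski algebras are not axiomatisable in $\LL{\kappa}$.
\end{enumerate}
\end{mainone}

Clause (2) does not assume universal models, and it assumes categoricity in one cardinal only. It follows that the bound $\omega_1$ is optimal in ZFC, relative to a strongly compact cardinal, and that the non-existence of $0^\sharp$ already gives non-axiomatisability in $\LL{\infty}$ (Corollary~\ref{cor}). We also prove that $\CP$ is necessary for the first conclusion of Fact~\ref{HPQ} (Proposition~\ref{converse}).

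The concrete classes of \cite{HPQ} behave better than the worst case. Let $\NPT(\lambda)$ say that some family of $\lambda$ countable sets has no transversal although all its smaller subfamilies have one. Let $\Phi$ be the least cardinal with $\aleph_\Phi=\Phi$.

\begin{maintwo}
Consider the following classes, as defined in \cite[\S5]{HPQ}:
\begin{enumerate}[(a)]
\item free products of cyclic groups of a fixed order $2\leq n\leq\infty$;
\item direct sums of copies of a fixed torsion-free abelian group $G\not\cong\mathbb{Q}$ of rank $1$;
\item free $(k,n)$-Steiner systems, $2\leq k<n<\omega$;
\item free generalised $n$-gons, $n\geq3$ odd;
\item free generalised $n$-gons, $n\geq4$ even.
\end{enumerate}
If $\NPT(\lambda)$ holds, then each class in (a)--(d) omits an $\LL{\lambda}$-free structure of size $\lambda$. In ZFC, each class in (e) omits an $\LL{\kappa}$-free structure for every uncountable $\kappa$, and so is not axiomatisable in $\LL{\infty}$.

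For uncountable $\kappa$, all of these classes fail to be axiomatisable in $\LL{\kappa}$ if and only if $\NPT(\lambda)$ holds for some $\lambda\geq\kappa$. This is provable in ZFC for every $\kappa<\Phi$ and, relative to infinitely many supercompact cardinals, is not provable for $\kappa=\Phi$.
\end{maintwo}

Several special cases and ideas come from earlier work. For varieties, the implication from (1) to (2) is essentially contained in \cite[VII.3A]{EM2}, where it is proved with generators and relations. These are not available in an abstract class, and the limit models used in \cite{HPQ} need a non-reflecting stationary set. Our substitute is an independent system of products indexed by a tree. Mekler and Shelah \cite{MS2} introduced a hierarchy of principles $\mathrm{CP}_n$ for varieties and separated its first two levels by a variety in an infinite language. They also showed that, consistently, $\mathrm{CP}_n$ is necessary for the existence of an essentially non-free almost free algebra of size $\aleph_n$. Our reversal is instead an equivalence in ZFC at every cardinal. Its proof is modelled on the reflection of metrisability for locally compact spaces \cite{FJSSU,FSSU}. For free groups and free abelian groups, Main Theorem~2 is due to Shelah \cite{Sh85} and Magidor--Shelah \cite{MaS}, and we rely on their combinatorial results. The sequel \cite{HPQ2} to \cite{HPQ} concerns superstability rather than axiomatisability.

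Section~\ref{prelim} contains preliminaries. Sections~\ref{ladders} and~\ref{JT} prove the two directions of Main Theorem~1, and Section~\ref{appl} proves Main Theorem~2.

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries on infinitary logic}

Formulas of $\LL{\kappa}$ have fewer than $\kappa$ free variables, and axiomatisable means axiomatisable by one sentence. If $\K$ is $\kappa$-categorical, a structure is \emph{$\LL{\kappa}$-free} if it is $\LL{\kappa}$-equivalent to the member of $\K$ of size $\kappa$.

\begin{context}
Each of our classes will come with models $F(Y)$, for $Y$ an infinite set. These increase with $Y$ and depend up to isomorphism only on $|Y|$. Each element of $F(Y)$ lies in $F(Y_0)$ for some countable $Y_0\subseteq Y$. For infinite $\theta$ we write $N\lhd_\theta N'$ if $N$ is a substructure of $N'$ and, whenever $Y\subseteq Y'$ and $|Y'\setminus Y|=\theta$, every isomorphism $N\to F(Y)$ extends to an isomorphism $N'\to F(Y')$.
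\end{context}

\begin{lemma}\label{karp}
Let $\kappa$ be uncountable and let $\mathcal N\neq\emptyset$ be a family of substructures of $M$, each isomorphic to $F(\theta)$ for some infinite $\theta<\kappa$. Suppose that for all $N\in\mathcal N$, $Z\in[M]^{<\kappa}$ and $\theta<\kappa$ there is $N'\in\mathcal N$ with $Z\subseteq N'$ and $N\lhd_{\theta'}N'$ for some $\theta\leq\theta'<\kappa$. Then $M\equiv_{\infty,\kappa}F(\lambda)$ for all $\lambda\geq\kappa$.
\end{lemma}
\begin{proof}
Consider the isomorphisms from members of $\mathcal N$ onto models $F(Y)$ with $Y\in[\lambda]^{<\kappa}$. By hypothesis each of them extends to another whose domain and range include any given sets of size $<\kappa$. Now apply Karp's back-and-forth criterion.
\end{proof}

\subsection{Preliminaries on canonical amalgamation classes}

A canonical amalgamation class is a weak AEC $(\K,\sleq)$ with a product operation $\ast$ such that $A\sleq B$ if and only if $A=B$ or $B=A\ast C$ for some $C\in\K$. We then call $A$ a \emph{factor} of $B$. As in the proofs of \cite{HPQ}, products are internal: $M=\bigast_{i\in I}B_i$ is a relation between $M\in\K$ and a non-empty family of substructures $B_i\in\K$, invariant under isomorphisms and reindexing. Let $\mu=\mathrm{LS}(\K,\sleq)$. We use the axioms in the following form.
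\begin{enumerate}[(P1)]
\item Every family in $\K$ has a family of isomorphic copies with a product. Isomorphisms between the corresponding factors of two products extend jointly to an isomorphism of the products.
\item If $M=\bigast_{i\in I}B_i$, then each non-empty $J\subseteq I$ gives a subproduct $M_J=\bigast_{i\in J}B_i$ inside $M$, and $M=\bigast_kM_{J_k}$ for each partition $(J_k)$ of $I$. Conversely, a product of products is the product of all their factors. A family has at most one product inside a given member of $\K$.
\item A product is the union of its finite subproducts.
\item A product of $\theta$ models of size $\leq\mu$ has size $\leq\mu+\theta$, with equality if they all have size $\mu$.
\end{enumerate}
Here (P1)--(P3) restate \cite[\S4.1]{HPQ}. The last sentence of (P2) expresses that $\ast$ is an operator, and the forms for arbitrary partitions and index sets follow from the ones given there by induction. Property (P4) is used tacitly in \cite[\S4.2]{HPQ}.

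By (P3) and (P4), if $M$ has two decompositions into factors of size $\leq\mu$, then any $\mu$ of these factors belong to a common subproduct of size $\leq\mu$. One enlarges the two index sets alternately $\omega$ times. We refer to arguments of this kind as \emph{closing off}.

\begin{definition}
$\CP$ says that there are $A_n,B\in\K$ of size $\mu$, for $n<\omega$, such that $A_n\sleq A_{n+1}$ and $A_n\sleq B$, while no $C\in\K$ of size $\mu$ has both $\bigcup_nA_n$ and $B$ as factors.
\end{definition}

\begin{lemma}\label{finchar}
Let $(C_j)_{j\in I}$ be substructures of a structure $N$. Suppose that $N$ is the union of a directed set of substructures, each the product of a finite subfamily, and that every finite subfamily is included in one of these subfamilies. Then $N=\bigast_{j\in I}C_j$.
\end{lemma}
\begin{proof}
By (P2) and directedness, each finite $J\neq\emptyset$ determines a product $N_J$, and these increase with $J$. For infinite $J$ let $N_J$ be the union of the finite ones. We prove $N_J=\bigast_{j\in J}C_j$ by induction on $|J|$, so let $J=\theta$ be an infinite cardinal. By induction and (P2), $N_{\alpha+1}=N_\alpha\ast C_\alpha$ for $0<\alpha<\theta$. Take a product $M$ of copies $C_j'$ of the $C_j$, $j<\theta$. Using (P1) at successors and (P3) at limits, build an increasing chain of isomorphisms $N_\alpha\to M_\alpha$ carrying $C_j$ onto $C'_j$. Its union shows that $N_\theta$ is a product of the $C_j$.
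\end{proof}

\subsection{Preliminaries on infinitary combinatorics}

Let $E^\lambda_\omega$ be the set of ordinals below $\lambda$ of cofinality $\omega$. A \emph{ladder} on such an ordinal is a cofinal subset of order type $\omega$. A family of countably infinite sets is \emph{essentially disjoint} if it can be made pairwise disjoint by removing finitely many elements from each set.

\begin{definition}
For regular uncountable $\lambda$, $\ADS(\lambda)$ says that there are a stationary $S\subseteq E^\lambda_\omega$ and ladders $a_\delta$ on $\delta\in S$ such that $(a_\delta)_{\delta\in S\cap\gamma}$ is essentially disjoint for all $\gamma<\lambda$.
\end{definition}

The Fodor-type Reflection Principle FRP \cite{FJSSU} says that for every regular $\lambda\geq\aleph_2$ and all ladders $(a_\delta)_{\delta\in S}$ on a stationary $S\subseteq E^\lambda_\omega$, there is $\gamma<\lambda$ of cofinality $\omega_1$ such that $\{x\in[\gamma]^{\aleph_0}:\sup x\in S,\ a_{\sup x}\subseteq x\}$ is stationary. By Fodor's lemma $(a_\delta)_{\delta\in S\cap\gamma}$ then has no injective choice function, so FRP refutes $\ADS(\lambda)$.

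\begin{fact}\label{adsfact}\leavevmode
\begin{enumerate}[(1)]
\item A non-reflecting stationary subset of $E^\lambda_\omega$ yields $\ADS(\lambda)$. Hence $\ADS(\aleph_1)$ is true, $\square_\nu$ implies $\ADS(\nu^+)$, and $V=L$ implies $\ADS(\lambda)$ for all regular uncountable $\lambda$ which are not weakly compact \cite{FSSU,Je}.
\item FRP holds if and only if $\ADS(\lambda)$ fails for all regular $\lambda\geq\aleph_2$ \cite{FSSU}. It is consistent relative to a strongly compact cardinal (see \cite[\S2]{FO}).
\end{enumerate}
\end{fact}

\begin{lemma}\label{normal}
Let $\lambda$ be regular uncountable, $S\subseteq\lambda$ stationary, and $a_\alpha\subseteq\alpha$ countably infinite for $\alpha\in S$. If $(a_\alpha)_{\alpha\in S\cap\gamma}$ is essentially disjoint for all $\gamma<\lambda$, then $\ADS(\lambda)$ holds.
\end{lemma}
\begin{proof}
If $\sup a_\alpha=\alpha$ on a stationary set, shrink these sets to ladders. Otherwise, by Fodor's lemma, $\lambda$ many $a_\alpha$ lie in a fixed $\beta<\lambda$. Reindex them by the stationary set of $\delta\in E^\lambda_\omega$ with $\beta\cdot\delta=\delta$. Let $b_\delta$ enumerate the set indexed by $\delta$ injectively, and let $c_\delta$ enumerate a ladder on $\delta$. The ladders $\{\beta\cdot c_\delta(n)+b_\delta(n):n<\omega\}$ are as required, since $b_\delta(n)$ is recovered as the remainder modulo $\beta$.
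\end{proof}

A \emph{transversal} is an injective choice function. A family of countably infinite sets in which each point lies in only countably many sets has a transversal, because the components of its intersection graph are countable. We call such a family \emph{point-countable}.

\begin{fact}[Shelah \cite{Sh85}]\label{shelah}
For uncountable $\lambda$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\NPT(\lambda)$;
\item some abelian group of size $\lambda$ is not free, but all its smaller subgroups are;
\item $\lambda$ is regular, and there is a family $(s_i)_{i\in I}$ of countably infinite sets with no transversal, where $I$ is the union of an increasing chain $(I_\alpha)_{\alpha<\lambda}$ of sets of size $<\lambda$ with the following property. For $\alpha\leq\beta<\lambda$, there is a well-ordering of $I_\beta$ with $I_\alpha$ as an initial segment, in which every $s_i\setminus\bigcup_{j<i}s_j$ is infinite.
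\end{enumerate}
\end{fact}

Clause (3) is what we need of a family based on a $\lambda$-system with the reshuffling property; see \cite[\S2]{ES} and \cite[VII.3A]{EM2}. In their notation, $I_\alpha=\{\zeta\in S_f:\zeta(0)\leq\alpha\}$.

\begin{fact}[Magidor--Shelah \cite{MaS}]\label{magidor}
$\NPT(\lambda)$ holds for unboundedly many $\lambda<\Phi$. Relative to infinitely many supercompact cardinals, it is consistent that it fails for all $\lambda\geq\Phi$.
\end{fact}

\section{The Construction Principle along a ladder system}\label{ladders}

\begin{context}\label{ctx}
Until the end of Section~\ref{omitted}, $(\K,\sleq)$ is a canonical amalgamation class with $\mathrm{LS}(\K,\sleq)=\mu$, the models $A_n$ and $B^0$ witness $\CP$, and $(a_\delta)_{\delta\in S}$ witnesses $\ADS(\lambda)$ for some $\lambda>\mu$. We let $F(Y)$ be a product of copies of $B^0$ indexed by $Y$. By (P1), $N\lhd_\theta N\ast E$ whenever $E\cong F(\theta)$.
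\end{context}

We first normalise the witness by Eilenberg's swindle. Suppose that $\theta$ is infinite and $E$ is a product of at most $\theta$ factors of $B^0$. Then $E\ast E'\cong F(\theta)$ for some $E'$. So $F(\theta)$ is a product of $\omega$ copies of $E$ and $\omega$ copies of $E'$, and hence $E\ast F(\theta)\cong F(\theta)$.

The chain $(A_n)$ is not eventually constant, so we may assume that it is strictly increasing. Write $A_0=P_0$ and $A_{n+1}=A_n\ast P_{n+1}$. By Lemma~\ref{finchar}, $A=\bigcup_nA_n$ equals $\bigast_nP_n$. Let $B=B^0\ast F(\omega)$. Then $A$ and $B$ are still not factors of a common model of size $\mu$, and
\[B=P_0\ast\dots\ast P_n\ast D_n\quad\text{with } D_n\cong F(\omega).\]
For infinite $\theta$, a product of $\theta$ copies of models $D_n$ and at most $\theta$ copies of models $P_n$ is isomorphic to $F(\theta)$.

\subsection{Systems indexed by a tree}

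Let $\delta[n]$ be the sequence of the first $n+1$ elements of $a_\delta$. We call it the \emph{node} of $\delta$ of level $n$, and we let $T$ be the set of all nodes. A \emph{subtree} is a non-empty subset of $T$ closed under non-empty initial segments. Distinct members of $S$ share only finitely many nodes.

A \emph{cut} for $S'\subseteq S$ is a function $h:S'\to\omega$ whose \emph{tails} $\{\delta[n]:n>h(\delta)\}$ are pairwise disjoint. Every bounded $S'$ has a cut, and raising the values of a cut gives a cut. In particular, given $\delta\in S$, we can choose the cut so that the tails of all members other than $\delta$ miss the nodes of $\delta$. We then say that it \emph{avoids} $\delta$.

\begin{definition}
A \emph{frame} is a pair $(\tau,X)$, where $\tau$ is a finite subtree and $X\subseteq S$ is finite, such that $\tau$ contains $\delta[0]$ for each $\delta\in X$, as well as every node shared by two members of $X$. Let $n(\delta,\tau)$ be the largest $n$ with $\delta[n]\in\tau$. Frames are directed under inclusion.
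\end{definition}

\begin{definition}
A \emph{system} on $S'\subseteq S$ is a structure $M$ with substructures $P_t$ for $t\in T$, $D_{\delta,n}$ for $\delta\in S'$ and $n<\omega$, and $M(\tau,X)$ for frames with $X\subseteq S'$, such that:
\begin{enumerate}[(S1)]
\item $M(\tau,X)$ is the product of the \emph{family of the frame}, which consists of $P_t$ for $t\in\tau$ and $D_{\delta,n(\delta,\tau)}$ for $\delta\in X$;
\item the $M(\tau,X)$ increase with the frame, and their union is $M$;
\item $P_t\cong P_n$ if $t$ has level $n$, and for $\delta\in S'$ there is an isomorphism from $B$ onto $B_\delta:=M(\{\delta[0]\},\{\delta\})$ carrying each $P_n$ onto $P_{\delta[n]}$ and each $D_n$ onto $D_{\delta,n}$.
\end{enumerate}
\end{definition}

We shall repeatedly use the following \emph{exchange}. Suppose that $P_{\delta[0]},\dots,P_{\delta[n]}$ and $D_{\delta,n}$ occur among the factors of a product which lies, together with $B_\delta$, inside a member of $\K$. By (P2) their subproduct is $B_\delta$. So for $m\leq n$ we may replace $P_{\delta[m+1]},\dots,P_{\delta[n]},D_{\delta,n}$ by the single factor $D_{\delta,m}$.

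Let $M$ be a system on $S'$, let $S''\subseteq S'$, and let $T'$ be a subtree containing all nodes of members of $S''$. We write $M(T',S'')$ for the union of the $M(\tau,X)$ with $\tau\subseteq T'$ and $X\subseteq S''$.

\begin{lemma}\label{basis}
If $h$ is a cut for $S''$, then $M(T',S'')$ is the product of the $D_{\delta,h(\delta)}$ for $\delta\in S''$ and the $P_t$ for those $t\in T'$ which lie in no tail.
\end{lemma}
\begin{proof}
For a finite subtree $\tau\subseteq T'$, let $X_\tau$ be the set of $\delta\in S''$ whose tail meets $\tau$. Since the tails are disjoint, $X_\tau$ is finite and $(\tau,X_\tau)$ is a frame. These frames are cofinal among the frames in $(T',S'')$.

Start from the family of $(\tau,X_\tau)$. Go through the $\delta\in X_\tau$ in order of non-increasing $h(\delta)$, and exchange level $n(\delta,\tau)$ for level $h(\delta)$. We check that each $P_{\delta[k]}$ with $k\leq n(\delta,\tau)$ is still present when $\delta$ is reached. If it had been removed, then $\delta[k]$ would lie in the tail of some $\varepsilon\neq\delta$ with $h(\varepsilon)\geq h(\delta)$. Then $k>h(\delta)$, so $\delta[k]$ would lie in two tails.

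Thus $M(\tau,X_\tau)$ is the product of the $D_{\delta,h(\delta)}$ for $\delta\in X_\tau$ and the $P_t$ for $t\in\tau$ in no tail. Now apply Lemma~\ref{finchar}.
\end{proof}

\begin{proposition}\label{exists}
There is a system on $S$.
\end{proposition}
\begin{proof}
We build an increasing chain of systems on the sets $S\cap\gamma$. We begin with a product $\bigast_{t\in T}P_t$ and take unions at limits. Suppose that $\delta\in S$ and that $M$ is a system on $S\cap\delta$. Choose a cut $h$ for $S\cap\delta$ which avoids $\delta$. By Lemma~\ref{basis}, $M=A_\delta\ast C$, where $A_\delta=\bigast_nP_{\delta[n]}$ and $C$ is the product of the other factors listed there.

In a product of copies of $B$ and $C$, the subproducts $A_n\ast C$ form a chain. By Lemma~\ref{finchar} its union is a product of the $P_n$ and $C$, and by (P1) we may identify this union with $M$. This gives a model $M^+=B_\delta\ast C$ extending $M$, and an isomorphism $B\to B_\delta$ carrying $P_n$ onto $P_{\delta[n]}$. Let $D_{\delta,n}$ be the image of $D_n$.

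Let $\tau$ be a finite subtree containing $\delta[0]$, let $n=n(\delta,\tau)$, and define $X_\tau$ from $h$ as in the previous proof. Since $h$ avoids $\delta$, the pair $(\tau,X_\tau\cup\{\delta\})$ is a frame. We have
\[M^+=P_{\delta[0]}\ast\dots\ast P_{\delta[n]}\ast D_{\delta,n}\ast C.\]
By the description of $M(\tau,X_\tau)$ in the previous proof, $M(\tau,X_\tau)\ast D_{\delta,n}$ is a subproduct of $M^+$. So the family of $(\tau,X_\tau\cup\{\delta\})$ has a product inside $M^+$. These frames are cofinal, and by (P3) their products exhaust $M^+$.

Next suppose that $(\tau,X)\subseteq(\tau',X')$ are frames, and that the family of the larger one has a product $N$ inside $M^+$. For each $\varepsilon\in X$ in turn, exchange level $n(\varepsilon,\tau')$ for level $n(\varepsilon,\tau)$. The exchanges do not interfere, because they remove only nodes outside $\tau$, and no such node belongs to two members of $X$. The resulting decomposition of $N$ includes the family of $(\tau,X)$, which therefore has a product inside $N$.

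So the family of every frame over $S\cap(\delta+1)$ has a product inside $M^+$. By (P2) these products are unique, agree with the old ones, and increase with the frame. Hence $M^+$ is a system extending $M$.
\end{proof}

\subsection{The omitted model}\label{omitted}

\begin{theorem}\label{main}
In Context~\ref{ctx} there is a structure $M$ of size $\lambda$ such that $M\equiv_{\infty,\lambda}F(\lambda)$ and $M\not\cong F(\lambda)$. In particular, if $\K$ is $\lambda$-categorical, then $M\notin\K$.
\end{theorem}
\begin{proof}
Let $M$ be a system on $S$, and let $T_\alpha$ be the set of nodes with all entries below $\alpha$. For $\min S\leq\alpha<\lambda$ put
\[M_\alpha=M(T_\alpha,S\cap\alpha),\qquad N_\alpha=M(T_\alpha,S\cap(\alpha+1)).\]
Both chains consist of structures of size $<\lambda$ and have union $M$. The first is continuous.

Let $\alpha<\beta$. Each $\delta>\alpha$ has only finitely many nodes in $T_\alpha$. So there is a cut for $S\cap(\beta+1)$ in which the tails of all $\delta>\alpha$ miss $T_\alpha$. By Lemma~\ref{basis}, $N_\beta$ is then the product of $N_\alpha$, one $D_{\delta,n}$ for each $\delta\in S\cap(\alpha,\beta]$, and at most $|\beta|$ models $P_t$. For unboundedly many $\beta$ the set $S\cap(\alpha,\beta]$ has size $|\beta|$. For these we get $N_\beta\cong F(|\beta|)$ and $N_\alpha\lhd_{|\beta|}N_\beta$. Lemma~\ref{karp} gives $M\equiv_{\infty,\lambda}F(\lambda)$, and it follows that $|M|=\lambda$.

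Suppose that $M=\bigast_{j<\lambda}C_j$ with each $C_j$ of size $\mu$. Then $M_\alpha=\bigast_{j<\alpha}C_j$ for all $\alpha$ in a club. Choose $\delta<\beta$ in this club with $\delta\in S$, and apply Lemma~\ref{basis} twice with cuts avoiding $\delta$. We find that $M_\delta$ is the product of $A_\delta=\bigcup_n(P_{\delta[0]}\ast\dots\ast P_{\delta[n]})$ and models of size $\leq\mu$, and that $M_\beta$ is the product of $B_\delta$ and models of size $\leq\mu$.

Hence $M$ has two decompositions into factors of size $\leq\mu$, one containing $A_\delta$ and the other containing $B_\delta$. Closing off gives a model of size $\mu$ with both as factors. This is impossible, since $(B_\delta,A_\delta)\cong(B,A)$.
\end{proof}

\subsection{The necessity of $\CP$}

The next result extends to abstract classes the converse which Eklof and Mekler \cite{EM} proved for varieties.

\begin{proposition}\label{converse}
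An $\aleph_1$-categorical canonical amalgamation class with L\"owenheim--Skolem number $\aleph_0$ satisfies $\CP$ if and only if it omits an $\LL{\omega_1}$-free structure of size $\aleph_1$.
\end{proposition}
\begin{proof}
One direction is Theorem~\ref{main}. For the other, suppose that $\CP$ fails. Define $F(Y)$ from any countably infinite member of $\K$. For countable $E\in\K$, categoricity gives $E\ast F(\omega_1)\cong F(\omega_1)$, and closing off gives $E\ast F(\omega)\cong F(\omega)$. Write $N\prec N'$ if $N'=N\ast E$ with $E\cong F(\omega)$.

Let $M\equiv_{\infty,\omega_1}F(\omega_1)$ have size $\aleph_1$, and fix a back-and-forth system. Call $N\subseteq M$ \emph{pure} if a member of the system maps it onto some $F(Y)$ with $Y$ countably infinite. Each pure $N$ has pure extensions $N'\succ N$ containing any given countable set.

We claim that if $N\subseteq N'\prec N''$ with $N$ and $N'$ pure, then $N\prec N''$. Build two interleaved $\prec$-chains of pure models of length $\omega$, starting at $N$ and $N'$. Their common union $W$ satisfies $N\prec W$ and $N'\prec W$, by Lemma~\ref{finchar}. Since $W\cong N''$ over $N'$, the claim follows.

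By the claim, $M$ is the union of pure models $(N_\alpha)_{\alpha<\omega_1}$ with $N_\alpha\prec N_\beta$ for $\alpha<\beta$. For limit $\delta$ let $W_\delta=\bigcup_{\alpha<\delta}N_\alpha$, which is also the union of a cofinal $\omega$-subchain. Since $\CP$ fails, $W_\delta$ and $N_\delta$ are factors of a countable $C\in\K$. Now $C\ast F(\omega)\cong N_{\delta+1}$ over $N_\delta$, so $W_\delta\sleq N_{\delta+1}\sleq W_{\delta'}$ for all limit $\delta'>\delta$. Thus $M$ is the union of a continuous $\sleq$-chain, and $M\in\K$.
\end{proof}

\section{Free J\'onsson--Tarski algebras}\label{JT}

A J\'onsson--Tarski algebra \cite{JT} is a set with a binary operation and two unary operations $g\mapsto g^0$, $g\mapsto g^1$, such that $(g\cdot h)^0=g$, $(g\cdot h)^1=h$ and $g^0\cdot g^1=g$. Iterating defines the \emph{descendant} $g^w$ for each $w\in2^{<\omega}$. For every $k$, the element $g$ is a product of its descendants $g^w$ with $|w|=k$.

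By the usual normal form (cf.\ \cite[\S2]{Hi}), a subset $Y$ is a free basis if and only if:
\begin{itemize}
\item the map $(y,w)\mapsto y^w$ is injective on $Y\times2^{<\omega}$;
\item for every $g$, all $g^w$ with $w$ long enough lie in the range of this map.
\end{itemize}
As in any countable variety, the free algebras form an uncountably categorical canonical amalgamation class $\K$ with L\"owenheim--Skolem number $\aleph_0$ \cite[\S5.1]{HPQ}.

We use the familiar link between these algebras and Cantor space (see \cite{Ga}). For a subalgebra $N$ of $M$ and $g\in M$, consider the open set
\[O_N(g)=\{\xi\in2^\omega:g^{\xi\rest k}\in N\text{ for some }k\}.\]
We say that $N$ is \emph{closed} in $M$ if $O_N(g)$ is closed for all $g\in M$.

\begin{lemma}\label{jtlemma}\leavevmode
\begin{enumerate}[(1)]
\item Subalgebras of free algebras are free.
\item A subalgebra $N$ of a free algebra $M$ is a factor if and only if it is closed.
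\item The class of free algebras satisfies $\CP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y$ be a basis and $N$ a subalgebra. The elements $y^w\in N$ such that $y^v\notin N$ for all proper initial segments $v$ of $w$ satisfy the criterion for a basis of $N$.

(2) Suppose that a basis of $N$ extends to a basis of $M$. Then for $w$ long enough, $g^w$ either lies in $N$ or has no descendant in $N$. So $O_N(g)$ is clopen. Conversely, suppose that $N$ is closed. The set $N^\perp=\{g:O_N(g)=\emptyset\}$ is a subalgebra disjoint from $N$. By compactness of $2^\omega$, for each $g$ and all long enough $w$ we have $g^w\in N\cup N^\perp$. So the union of a basis of $N$ and a basis of $N^\perp$ is a basis of $M$.

(3) Let $B$ be free on $y$, and let $A_n$ be generated by the elements $y^{1^j0}$ with $j\leq n$. Together with $y^{1^{n+1}}$ these form a basis of $B$. For $A=\bigcup_nA_n$, the set $O_A(y)$ is the complement of the constant sequence $1^\omega$. By (2), $A$ is not a factor of any free algebra containing $B$.
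\end{proof}

\begin{theorem}\label{reversal}
Let $M$ be a non-free J\'onsson--Tarski algebra of uncountable size $\lambda$ all of whose smaller subalgebras are free. Then $\lambda$ is regular and $\ADS(\lambda)$ holds.
\end{theorem}
\begin{proof}
Regularity is Shelah's singular compactness theorem for varieties \cite{Sh75}. Let the universe of $M$ be $\lambda$. For $\alpha$ in a club, the set $\alpha$ is the universe of a subalgebra $M_\alpha$. Let $S$ consist of those $\alpha$ in this club for which $M_\alpha$ is not closed in $M$. If a club missed $S$, then by Lemma~\ref{jtlemma}(2) we could extend bases along it, and $M$ would be free. So $S$ is stationary.

For $\alpha\in S$ choose $g_\alpha\in M$ and a point $\xi_\alpha$ which is in the closure of $O_{M_\alpha}(g_\alpha)$ but not in that set. Intersecting $S$ with a club, we may assume that $g_\alpha\in M_\beta$ for all $\alpha<\beta$ in $S$. For each $j<\omega$ choose a word $w_{\alpha,j}$ extending $\xi_\alpha\rest j$ with $g_\alpha^{w_{\alpha,j}}\in M_\alpha$. Let $a_\alpha\subseteq\alpha$ be the set of these elements. We verify the hypotheses of Lemma~\ref{normal}.

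Fix $\gamma<\lambda$, and a basis $Y$ of some $M_\beta$ containing $g_\alpha$ for all $\alpha\in S\cap\gamma$. For each such $\alpha$ there are $k<\omega$, $y_\alpha\in Y$ and a word $v$ with $g_\alpha^{\xi_\alpha\rest k}=y_\alpha^v$. Let $\zeta_\alpha\in2^\omega$ be $v$ followed by $\xi_\alpha(k),\xi_\alpha(k+1),\dots$. Apart from finitely many elements, $a_\alpha$ consists of elements $y_\alpha^{u_j}$, where the words $u_j$ agree with $\zeta_\alpha$ on longer and longer initial segments. In particular $a_\alpha$ is infinite. After discarding these finitely many elements, sets with different $y_\alpha$ are disjoint.

Now fix $y\in Y$, and consider the $\alpha\in S\cap\gamma$ with $y_\alpha=y$. We have $\zeta_\alpha\notin O_{M_\alpha}(y)$, whereas $\zeta_\alpha\in O_{M_{\alpha'}}(y)$ for all $\alpha'>\alpha$ in $S$. So the corresponding open sets $O_{M_\alpha}(y)$ form a strictly increasing well-ordered chain, and there are only countably many such $\alpha$. Their points $\zeta_\alpha$ are distinct, so their sets $a_\alpha$ have pairwise finite intersections. A countable family with this property is essentially disjoint. Hence so is $(a_\alpha)_{\alpha\in S\cap\gamma}$.
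\end{proof}

\begin{proof}[Proof of Main Theorem 1]
Theorem~\ref{main} gives (1)$\Rightarrow$(2) and (i)$\Rightarrow$(ii). Lemma~\ref{jtlemma}(3) gives (2)$\Rightarrow$(3) and (ii)$\Rightarrow$(iii).

Let $\sigma_\kappa$ be the sentence of $\LL{\kappa}$ which consists of the laws of the variety and says that, for each $\theta<\kappa$, every $\theta$-tuple has the quantifier-free type of some tuple in a free algebra. It holds in all free algebras. By Lemma~\ref{jtlemma}(1), in a model of $\sigma_\kappa$ all subalgebras of size $<\kappa$ are free. An algebra as in (3) satisfies $\sigma_\lambda$, so Theorem~\ref{reversal} gives (1). If (iii) holds, then $\sigma_\kappa$ has a non-free model. A non-free subalgebra of it of least cardinality has size $\geq\kappa$, and Theorem~\ref{reversal} gives (i).
\end{proof}

\begin{corollary}\label{cor}
Consider the uncountably categorical canonical amalgamation classes with L\"owenheim--Skolem number $\aleph_0$ and $\CP$.
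\begin{enumerate}[(1)]
\item One of them is axiomatisable in $\LL{\omega_2}$ if and only if FRP holds.
\item None of them is axiomatisable in $\LL{\infty}$ if and only if $\ADS(\lambda)$ holds for a proper class of $\lambda$. This is the case if $\square_\nu$ holds for a proper class of $\nu$, and in particular if $0^\sharp$ does not exist.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Main Theorem~1 and Fact~\ref{adsfact}. If $0^\sharp$ does not exist, then $\square_\nu$ holds for all singular $\nu$, by Jensen's covering theorem.
\end{proof}

\section{Applications}\label{appl}

\begin{context}\label{scheme}
In Sections~\ref{groups}--\ref{odd} we assume $\NPT(\lambda)$ and fix $(s_i)_{i\in I}$ and $(I_\alpha)_{\alpha<\lambda}$ as in Fact~\ref{shelah}(3). Let $s_i(m)$, $m<\omega$, enumerate $s_i$ injectively, and put $U(I')=\bigcup_{i\in I'}s_i$. For $I'\subseteq I$ we shall build $M(I')$ from generators $x_a$, for $a\in U(I')$, and $z_{i,m}$, for $i\in I'$ and $m<\omega$. For each pair $(i,m)$ there will be a \emph{link} between
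\[x=x_{s_i(m)},\qquad z=z_{i,m},\qquad z'=z_{i,m+1},\]
which produces either of $x$ and $z$ from the other one and $z'$. We put $M=M(I)$.
\end{context}

The following \emph{elimination} is common to all cases. Suppose that $i$ is added to $I'$, and that $J=\{m:s_i(m)\notin U(I')\}$ is infinite. Take the $z_{i,m}$ with $m\in J$ as new free generators. The links with $m\notin J$ produce the other $z_{i,m}$, going downwards from the next element of $J$. Then the links with $m\in J$ produce the new $x_a$. Each link is used exactly once. Doing this along the well-orderings of Fact~\ref{shelah}(3), we shall obtain
\begin{equation}\tag{$\dagger$}
M=\bigcup_{\alpha<\lambda}M(I_\alpha),\qquad M(I_\alpha)\cong F(|I_\alpha|),\qquad M(I_\alpha)\lhd_{|I_\beta\setminus I_\alpha|}M(I_\beta),
\end{equation}
whenever $I_\alpha$ and $I_\beta\setminus I_\alpha$ are infinite. Note that $|I|=\lambda$, since each $(s_i)_{i\in I_\alpha}$ has a transversal. So by Lemma~\ref{karp}, $(\dagger)$ implies that $M$ is $\LL{\lambda}$-free of size $\lambda$. It will then remain to show that an isomorphism $M\cong F(\lambda)$ yields a transversal of $(s_i)_{i\in I}$.

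\subsection{Free products of cyclic groups and direct sums of rank $1$ groups}\label{groups}

In case (a), $M(I')$ is the group presented by the above generators, with relations making them of order dividing $n$ if $n$ is finite, and with the links
\[z=z'xz'^{-1}.\]
This is the relation used for $n=2$ in \cite[\S5.2]{HPQ}. Mapping all generators to a generator of the cyclic group of order $n$ shows that $x_a\neq1$.

In case (b), choose a prime $p$ with $pG\neq G$. As $G$ has rank $1$, we have $\bigcap_kp^kG=0$. Each generator is now a copy of $G$, and $M(I')$ is their direct sum modulo the classical relations
\[z(g)=p\,z'(g)+x(g)\qquad(g\in G).\]
When we treat a generator as an element, we mean its value at a fixed $g_0\neq0$. We write $\ast$ also for the direct sum.

In both cases $F(Y)$ is the product of copies of the basic group indexed by $Y$. The elimination is a sequence of Tietze transformations, and so $(\dagger)$ holds.

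\begin{lemma}\label{norm}
Let $H=N\ast N'$ with $N,N'\in\K$.
\begin{enumerate}[(1)]
\item If $x,z,z'\in H$ are linked, $x\in N$ (with $x\neq1$ in case (a)) and $z\in N$, then $z'\in N$.
\item If $x_m,z_m,z_{m+1}\in H$ are linked and $x_m\in N$ for all $m<\omega$ (with $x_m\neq1$ in case (a)), then all $z_m$ lie in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (a), let $\|g\|$ be the number of syllables from $N'$ in the normal form of $g$. Write $z'=gh$, where $h\in N$ and $g$ is trivial or ends in a syllable from $N'$. The word $g(hxh^{-1})g^{-1}$ is reduced, so $\|z\|=2\|z'\|$. In case (b), the $N'$-component of $z$ is $p$ times that of $z'$, while $N'$ is torsion-free and $\bigcap_kp^kN'=0$. Both clauses follow.
\end{proof}

\begin{proposition}\label{groupprop}
In cases (a) and (b), $M\not\cong F(\lambda)$.
\end{proposition}
\begin{proof}
Let $N(I')$ be the image of $M(I')$ in $M$. We first show that $z_{i,m}\notin N(I')$ for $i\notin I'$. The group $M$ is the direct limit of the groups $H_r$ presented by all $x_a$, the $z_{j,l}$ with $l\leq r$, and the links among these. Each $H_r$ is the product of the copies of the basic group given by the $x_a$ and the $z_{j,r}$. An equation putting $z_{i,m}$ in $N(I')$ would hold in some $H_r$ with $r\geq m$. There $z_{i,m}$ would lie in the factor generated by all $x_a$ and the $z_{j,r}$ with $j\neq i$. By Lemma~\ref{norm}(1) so would $z_{i,r}$, which is absurd.

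Now suppose that $M=F(Y)$. By closing off, we can write $I$ as the union of a continuous chain $(I^\xi)$, with $I^0=\emptyset$ and each $I^{\xi+1}\setminus I^\xi$ countable, such that each $N(I^\xi)$ is the subproduct on a subset of $Y$. For $i\in I^{\xi+1}\setminus I^\xi$ let $s_i'=s_i\setminus U(I^\xi)$. If $s'_i$ were finite, Lemma~\ref{norm}(2) would put $z_{i,m}$ in $N(I^\xi)$ for all large $m$, contrary to the first paragraph. So each $s_i'$ is infinite. A point of $s'_i$ lies in $U(I^{\xi+1})\setminus U(I^\xi)$ and thus determines $\xi$. So $(s_i')_{i\in I}$ is point-countable, and $(s_i)_{i\in I}$ has a transversal, a contradiction.
\end{proof}

\subsection{Free completions}

We treat the two kinds of incidence structure together. A \emph{partial structure} is one of the following:
\begin{itemize}
\item a system of points and blocks in which each block has exactly $n$ points and any $k$ points lie on at most one block;
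\item a bipartite graph, of points and lines, with no cycle of length $<2n$.
\end{itemize}
A \emph{step} adds a \emph{cell} to a partial structure, provided that the result is again a partial structure. In the first case a cell is a block through $k$ old points, together with $n-k$ new points. In the second case it is an \emph{arc}: $n-2$ new vertices forming the interior of a path of length $n-1$ between two old vertices. The $k$ old points, or the two old vertices, are the \emph{parents} of the cell.

A \emph{completion} of $\Gamma$ is obtained from $\Gamma$ by a well-ordered sequence of steps and admits no further step. The free completions of \cite[\S\S5.4--5.5]{HPQ} are of this kind. A \emph{ray} is a one-way infinite path starting at a point. The uncountable free Steiner systems and free $n$-gons of \cite{HPQ} are the models $F(Y)$ obtained by completing a set of points, respectively a disjoint union of rays, indexed by $Y$.

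A substructure $\Gamma$ is \emph{closed} in $\Gamma'$ if it contains every block with $k$ points in $\Gamma$, respectively every path of length $<n$ with ends in $\Gamma$. A \emph{loose end} is a new vertex with one neighbour. We write $\Gamma+\Delta$ for the result of adding to $\Gamma$ a collection $\Delta$ of isolated points, or of rays and loose ends. The next lemma is standard (cf.\ \cite{AT}), but we include a proof.

\begin{lemma}\label{completion}\leavevmode
\begin{enumerate}[(1)]
\item $\Gamma$ has a completion $\widehat\Gamma$, unique up to isomorphism over $\Gamma$.
\item If $\Gamma$ is closed in $\Gamma'$, then $\widehat\Gamma$ is the least closed substructure of $\widehat{\Gamma'}$ containing $\Gamma$. Completion commutes with unions of chains of closed substructures.
\item If moreover $\Gamma'$ is obtained from $\Gamma+\Delta$ by steps, then $\widehat{\Gamma'}$ is a completion of $\widehat\Gamma+\Delta$.
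\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Gamma^1$ result from performing all possible steps on $\Gamma$ at once. This is a partial structure. For blocks this is clear. For graphs, a cycle through one new arc has length $\geq2n$ because the step was possible. A cycle through two has even length $>2n-2$, and one through more has length $\geq3(n-1)\geq2n$. Put $\Gamma^0=\Gamma$ and $\Gamma^{r+1}=(\Gamma^r)^1$. Then $\bigcup_r\Gamma^r$ is a completion.

In an arbitrary completion, give $\Gamma$ depth $0$, and give each cell depth one more than the largest depth of its parents. We claim that the elements of depth $\leq r$ form a copy of $\Gamma^r$. By induction, it suffices to show that the parents of a step possible in $\Gamma^r$ are the parents of a cell. If they are $k$ points, they lie on a block of depth $>r$, whose only points of smaller depth are its parents. If they are two vertices, they are joined by a path of length $\leq n-1$ which leaves $\Gamma^r$. This path must traverse the whole arc of its deepest vertex, and so it consists of that arc and its parents.

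(2) Steps possible in $\Gamma$ remain possible in $\Gamma'$, so $\Gamma^1\subseteq(\Gamma')^1$. We check that this inclusion is closed. A block with $k$ points in $\Gamma^1$ either has $k$ points in $\Gamma$, or is the only block through a new point of $\Gamma^1$. In both cases it lies in $\Gamma^1$. A path of length $<n$ with ends in $\Gamma^1$ is either a whole new arc with its parents, or it meets new arcs only at its two ends. In the latter case the rest of it is a path in $\Gamma'$ between vertices of $\Gamma$. So it too lies in $\Gamma^1$. Both assertions follow by iteration.

(3) Both $\widehat{\Gamma'}$ and a completion of $\widehat\Gamma+\Delta$ are completions of $\Gamma+\Delta$. An isomorphism given by (1) matches the two copies of $\widehat\Gamma$, by (2).
\end{proof}

In particular, if $N'$ is a completion of $N+\Delta$, where $\Delta$ consists of $\theta$ isolated points or $\theta$ rays, then $N\lhd_\theta N'$. The next lemma lets us add loose points to the rays.

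\begin{lemma}\label{absorb}
Let $N$ be a partial $n$-gon with a point $q$ and a line $u$, and let $\theta$ be infinite. Adding $\theta$ rays to $N$, with or without at most $\theta$ loose points on $u$, gives completions which are isomorphic over $N$.
\end{lemma}
\begin{proof}
Consider a new ray $p_0,\ell_0,p_1,\ell_1,\dots$. By one step, extend the edge $\ell_0p_0$ to a path of length $n$ from $\ell_0$ to $u$ or to $q$, whichever parity allows. Let $y$ be the penultimate vertex of this path. The same graph arises by one step from $N$, the path $\ell_0,p_1,\dots$ and the loose end $y$. So, without changing the completion, we may trade $p_0$ for $y$. In the same way we then trade $\ell_0$ for a loose end at the other one of $u$ and $q$.

No cycles are created, so this can be done for all rays at once. Thus $\theta$ rays may be traded for $\theta$ rays, $\theta$ loose points on $u$ and $\theta$ loose lines on $q$. This last configuration is unchanged, up to isomorphism over $N$, by adding at most $\theta$ further loose points on $u$.
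\end{proof}

We shall disprove freeness by infinite descent, as in \cite[\S5.4]{HPQ}. Suppose that a structure $M\cong F(\lambda)$ contains finitely many distinguished \emph{parameters}. They lie in a countable $N=F(Y)$. We obtain $M$ from $N$ by adding the remaining basis points, or the vertices of the remaining rays in their order, one at a time, and then performing steps. Let $\rk(g)$ be the ordinal stage at which $g$ appears, with $\rk(g)=0$ exactly on $N$. We call $\rk$ a \emph{rank function}.

\begin{lemma}\label{descent}
In Context~\ref{scheme}, suppose that the $z_{i,m}$ are distinct elements of $M$. Suppose also that, for any rank function, we can declare some links to be \emph{marked} so that:
\begin{enumerate}[(1)]
\item each $x_a$ belongs to at most one marked link;
\item an unmarked link with $\rk(z')>0$ satisfies $\rk(z)>\rk(z')$.
\end{enumerate}
Then $M\not\cong F(\lambda)$.
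\end{lemma}
\begin{proof}
Otherwise fix a rank function. For all but countably many $i$, every $z_{i,m}$ has positive rank. For such $i$, the set $s_i'=\{s_i(m):(i,m)\text{ is marked}\}$ is infinite, by (2) and well-foundedness. These sets are pairwise disjoint by (1). For the other $i$ put $s'_i=s_i$. Then $(s'_i)_{i\in I}$ is point-countable, so $(s_i)_{i\in I}$ has a transversal, a contradiction.
\end{proof}

\subsection{Free $(k,n)$-Steiner systems}

The parameters are points $c_1,\dots,c_{k-2}$ and $d$, and the generators are points. A link consists of two new points $e,e'$ and three blocks. Each of the blocks contains all the $c_j$ and, respectively,
\[\{x,z',e\},\qquad\{e,d,e'\},\qquad\{e',z',z\},\]
and is filled up with $n-k-1$ further new points. Let $\Gamma(I')$ consist of the parameters and the generators and links for $I'$. Let $M(I')$ be its completion.

\begin{proposition}\label{steiner}
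The Steiner system $M$ satisfies $(\dagger)$, and $M\not\cong F(\lambda)$.
\end{proposition}
\begin{proof}
Any two of the displayed triples, from the same link or from different links, share at most one point. So $\Gamma(I)$ is a partial structure. For $i\notin I'$, each triple of a link $(i,m)$ has at most one point in $\Gamma(I')$. So $\Gamma(I')$ is closed in $\Gamma(I)$. Given $z'$, reading the three blocks from left to right produces $z$ from $x$ in three steps, and reading them from right to left produces $x$ from $z$. The elimination and Lemma~\ref{completion} now give $(\dagger)$.

Fix a rank function. A point of positive rank $\rho$ lies on at most one block of rank $\leq\rho$. Mark a link if $\rk(x)>0$ and its first block has the same rank as $x$. Then \ref{descent}(1) holds.

Consider a link with $\rk(z')>0$, and let $\rho$ be the largest rank of its three blocks. Then $\rho\geq\rk(z')>0$. Each of $e,e',z'$ lies on two of these blocks, and so has rank $<\rho$. A block of rank $\rho$ has only $k$ points of smaller rank, so one of its $k+1$ named points has rank $\rho$. This can only be $x$ or $z$. In the first case the link is marked, and in the second $\rk(z)>\rk(z')$. Now apply Lemma~\ref{descent}.
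\end{proof}

\subsection{Free generalised $n$-gons for odd $n$}\label{odd}

The parameters are lines $u,v_0,v_1,w_2,w_4$ and a point $w_3$, lying on six different rays. The \emph{base} for $I'$ is the forest consisting of:
\begin{itemize}
\item these six rays, and one further ray for each $i\in I'$;
\item the $x_a$, as loose points on $u$;
\item the $z_{i,m}$, as loose points on $v_0$ for $m$ even and on $v_1$ for $m$ odd.
\end{itemize}
The link $(i,m)$ is a chain of perspectivities. Put $y_0=x$, $y_6=z$, $w_0=u$ and $w_1=w_5=z'$, and let $w_6$ be the line $v_0$ or $v_1$ carrying $z$. Add new vertices $y_1,\dots,y_5$, with $y_j$ adjacent to $w_j$. For each $j<6$, join $y_j$ to $y_{j+1}$ by a new path of length $n-2$. Since $n$ is odd, this respects the bipartition, with $y_j$ a point for even $j$ and a line for odd $j$. Let $\Gamma(I')$ be the base with all links for $I'$, and let $M(I')$ be its completion.

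\begin{lemma}\label{girth}
$\Gamma(I)$ has no cycle of length $<2n$, and each $\Gamma(I')$ is closed in it.
\end{lemma}
\begin{proof}
A \emph{thread} is a path or cycle within a link whose ends are in the base and whose interior is non-empty and outside the base. Its ends are among $x,z,z',w_2,w_3,w_4$, which lie in six different components of the base. The only thread with equal ends runs from $z'$ to $z'$ and has length $4n-6\geq2n$. Each link has two \emph{short} threads, of length $n-1$: one from $x$ to $z'$ through $y_1$, and one from $z$ to $z'$ through $y_5$. All other threads have length $\geq n$. A short thread is determined by its pair of ends.

Every cycle contains a thread. If it contains just one, that thread has equal ends. If it contains two, its length is even and greater than $2n-2$. If it contains more, its length is at least $3(n-1)\geq2n$.

Base vertices outside $\Gamma(I')$ are leaves of the base or lie on new rays. So a path which leaves $\Gamma(I')$ and returns to it contains a thread of a link $(i,m)$ with $i\notin I'$. If this thread is short, then its end $z'$ is not in $\Gamma(I')$, so the path is longer than the thread. In all cases the path has length $\geq n$.
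\end{proof}

\begin{proposition}\label{oddprop}
The generalised $n$-gon $M$ satisfies $(\dagger)$, and $M\not\cong F(\lambda)$.
\end{proposition}
\begin{proof}
Given $z'$ and $x$, the link is built in six steps, by adding an arc between $y_j$ and $w_{j+1}$ for $j=0,\dots,5$. The last arc contains $z$. Symmetrically, given $z'$ and $z$, six steps build the link and produce $x$. So by the elimination, $\Gamma(I_\beta)$ is obtained by steps from $\Gamma(I_\alpha)+\Delta$. Here $\Delta$ consists of $|I_\beta\setminus I_\alpha|$ rays and at most as many loose points on $v_0$ and $v_1$. The same holds for $\Gamma(I_\alpha)$ over the six initial rays. Lemmas~\ref{completion}, \ref{absorb} and~\ref{girth} give $(\dagger)$.

Fix a rank function. A vertex of positive rank $\rho$ has at most two neighbours of rank $\leq\rho$, and it has two only if it was added as part of an arc. Mark a link if $x$ was added as part of an arc with parents $u$ and $y_1$. Then \ref{descent}(1) holds.

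Consider a link with $\rk(z')>0$. Let $H$ be the finite graph consisting of the link, all $w_j$, and the line of the base carrying $z'$. Let $\rho>0$ be the largest rank in $H$. The vertices $y_1,\dots,y_5$ and $z'$ have three neighbours in $H$, so their ranks are $<\rho$. The parameters have rank $0$. Every other vertex of $H$ has two neighbours in $H$.

Hence a vertex of $H$ of rank $\rho$ lies on an arc, and both its neighbours along that arc are in $H$. So the whole arc, which has $n-2$ vertices, lies in $H$. For $1\leq j\leq4$ there are only $n-3$ vertices strictly between $y_j$ and $y_{j+1}$. So the arc either runs between $u$ and $y_1$ and contains $x$, or runs between $y_5$ and $w_6$ and contains $z$. In the first case the link is marked, and in the second $\rk(z)>\rk(z')$. Now apply Lemma~\ref{descent}.
\end{proof}

\subsection{Free generalised $n$-gons for even $n$}

For even $n$, an arc contains as many points as lines. This gives an obstruction which needs no set-theoretic hypothesis. It resembles the second case of the trichotomy for varieties in \cite{MS1}. We detect it by a variant of the usual predimension (cf.\ \cite{AT}) which weights points and lines differently.

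\begin{theorem}\label{even}
Let $n\geq4$ be even and let $\kappa$ be uncountable. There is an $\LL{\kappa}$-free generalised $n$-gon of size $\kappa^+$ which is not free.
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of $\kappa$ rays and $\kappa^+$ loose points on a line $u$ of the first ray. Put $M=\widehat\Gamma$. Let $\mathcal N$ be the family of completions of those subgraphs which, for some infinite $\theta<\kappa$, consist of $\theta$ rays including the first and at most $\theta$ of the loose points. By Lemmas~\ref{completion} and~\ref{absorb}, $\mathcal N$ satisfies the hypotheses of Lemma~\ref{karp}. So $M$ is $\LL{\kappa}$-free.

Suppose that $M=F(\kappa^+)$. Closing off gives a substructure $N$ of size $\kappa$ which equals $F(Y)$ for some $Y\subseteq\kappa^+$, and which is also the completion of all the rays of $\Gamma$ together with some of its loose points. By Lemma~\ref{completion}(3), $M$ can be built from $N$ in two ways: by adding loose points and performing steps, or by adding rays and performing steps.

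Let $Z\subseteq M\setminus N$ be finite, with $p$ points and $l$ lines, and let $e$ be the number of edges of $N\cup Z$ which are not edges of $N$. Put
\[\varphi(Z)=(n-2)(p-e)+nl.\]
We record how $\varphi$ changes when $Z$ is enlarged.
\begin{itemize}
\item An arc whose parents are both present has $(n-2)/2$ points, $(n-2)/2$ lines and $n-1$ edges, and so contributes $0$.
\item A point with one neighbour present contributes $0$, and a point with none contributes $n-2$.
\item A line with at most one neighbour present contributes at least $2$.
\end{itemize}

Let $\ell$ be a line on one of the rays added in the second construction. Close $\{\ell\}$ under taking cells and parents outside $N$, in the sense of the first construction. By well-foundedness this gives a finite set $Z$. It is built from loose points and whole arcs, so $\varphi(Z)=0$.

Now add the elements of $Z$ in the order of the second construction. Consider the part of an arc which lies in $Z$. Either it is the whole arc and both parents are present, or it can be added one vertex at a time, each with at most one neighbour present. Vertices of rays also have at most one earlier neighbour. So all contributions are non-negative, and that of $\ell$ is positive. Thus $\varphi(Z)>0$, a contradiction.
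\end{proof}

\begin{proof}[Proof of Main Theorem 2]
The assertion about (a)--(d) follows from $(\dagger)$ and Propositions~\ref{groupprop}, \ref{steiner} and~\ref{oddprop}. The assertion about (e) is Theorem~\ref{even}. So if $\NPT(\lambda)$ holds for some $\lambda\geq\kappa$, none of the classes is axiomatisable in $\LL{\kappa}$.

Suppose instead that $\NPT(\lambda)$ fails for all $\lambda\geq\kappa$. Applying Fact~\ref{shelah} to a counterexample of least size, we see that an abelian group is free as soon as all its subgroups of size $<\kappa$ are free. This condition is expressible in $\LL{\kappa}$, so the class (b) with $G=\mathbb Z$ is axiomatisable. The last assertion is now Fact~\ref{magidor}.
\end{proof}

\subsection{A remark on what remains open}

The polygon of Theorem~\ref{even} has a well-founded hyperfree construction. Thus the categoricity of such structures, proved for projective planes in \cite[\S5.6]{HPQ}, does not extend to even $n$, and case (e) depends on defining free $n$-gons by rays.

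Two converses are not proved here. The necessity of $\NPT$ in Main Theorem~2 concerns the list as a whole, and is witnessed by the free abelian groups. We have not shown that each class in (a)--(d) becomes axiomatisable when $\NPT(\lambda)$ fails for all large $\lambda$. Also, Proposition~\ref{converse} concerns size $\aleph_1$ only, and we do not know whether it holds at larger cardinals satisfying $\ADS$.

\end{document}
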